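\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,url}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lin}{\operatorname{span}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[The Aleksandrov problem in higher dimensions]{The Aleksandrov conservative distance problem in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a real normed space of finite dimension $d\geq 2$, and suppose that its norm can be deformed to a Euclidean one through norms whose equilateral sets are affinely independent. We prove that every transformation $\phi\colon E\to E$ which preserves the unit distance is an affine isometry. This applies to every subspace of $L_p$ with $2\leq p\leq 4$, in particular to $\ell_p^d$, and to every space whose Banach--Mazur distance from $\ell_2^d$ is less than $\sqrt{1+2/d}$. On the other hand, the conclusion fails for some subspace of $L_p$ whenever $1\leq p<2$, and for infinitely many $d$ it fails within distance $1+1/\sqrt d$ of $\ell_2^d$.
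\end{abstract}

\maketitle

\section{Introduction}

A transformation $\phi$ of a normed space is said to preserve the unit distance if $\|x-y\|=1$ implies $\|\phi(x)-\phi(y)\|=1$. By a theorem of F. S. Beckman and D. A. Quarles \cite{BeQu}, every such transformation of a Euclidean space of finite dimension $d\geq 2$ is an isometry, although no regularity is assumed. The Aleksandrov conservative distance problem \cite{Al} asks which other finite dimensional real normed spaces have this property. They are called Beckman--Quarles type spaces. The simplest spaces which are not of this type are the sums $W\oplus_\infty\R$, where one can take $(w,t)\mapsto(w,\lfloor t\rfloor)$.

The two-dimensional case is now understood. Strictly convex planes were considered by A. Tyszka \cite{Ty}, and a plane which is not strictly convex by J. M. Ling \cite{Li}. Gy. P. Geh\'er \cite{Ge} gave an affirmative answer for all URTC-norms, that is, whenever the unit circle contains no segment of length greater than 1. Recently J. Qi, Q. Liu and Y. Li \cite{QLL} showed that the parallelogram is the only exceptional unit ball in the plane. Their paper is the closest one to ours. It also gives several equivalent forms of the Beckman--Quarles property, and establishes the property for strictly convex three-dimensional spaces without five equilateral points, including $\ell_p^3$ for $1<p<\infty$. Furthermore, building on the work of N. Alon, M. Buci\'c and J. Davies \cite{ABD}, it gives real analytic, strictly convex counterexamples in every dimension $d\geq4$.

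As far as we know, no non-Euclidean space of dimension at least four has been shown to be of Beckman--Quarles type. Here we extend Geh\'er's theorem to every finite dimension. The norms we obtain form an open set, which contains $\ell_p^d$ for all $d\geq2$ and $2\leq p\leq4$, as well as an explicit neighbourhood of the Euclidean norm. We also construct counterexamples which show that the endpoint $p=2$ is sharp for subspaces of $L_p$, and that the neighbourhood has to shrink as $d$ grows.

\section{Auxiliary definitions and statement of the main results}

Throughout the paper $d\geq2$, and $|\cdot|$ denotes a Euclidean norm on $\R^d$, with inner product $\ip{\cdot}{\cdot}$. A set is \emph{equilateral} if the distances between its distinct points are all equal, and \emph{unit equilateral} if they are all equal to 1.

\begin{defi}
We call a norm on $\R^d$ an AIE-norm if each of its equilateral sets is affinely independent. We call $\|\cdot\|$ admissible if there are AIE-norms $N_t$ $(0\leq t\leq1)$ such that $(t,x)\mapsto N_t(x)$ is continuous, $N_0$ is Euclidean and $N_1=\|\cdot\|$.
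\end{defi}

In particular, an AIE-norm has no equilateral set of $d+2$ points. Neither smoothness nor strict convexity is required. Our main result is the following.

\begin{theorem}\label{main_thm}
Let $\|\cdot\|$ be an admissible norm on $\R^d$, and let $\phi\colon\R^d\to\R^d$ be any transformation such that
\[
x,y\in\R^d,\;\|x-y\|=1\quad\Longrightarrow\quad\|\phi(x)-\phi(y)\|=1.
\]
Then $\phi$ is an affine isometry.
\end{theorem}

We will see in Lemma \ref{adm_lem} that a norm on $\R^2$ is admissible unless its unit ball is a parallelogram. Thus the case $d=2$ contains the main theorem of \cite{Ge}, and recovers the classification of planes in \cite{QLL}. In higher dimensions we obtain the first parts of the next two theorems.

\begin{theorem}\label{Lp_thm}
\leavevmode
\begin{itemize}
\item[(i)] If $2\leq p\leq4$, then every subspace of a real $L_p$-space of finite dimension $d\geq2$ is of Beckman--Quarles type. In particular, so is $\ell_p^d$.
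\item[(ii)] If $1\leq p<2$, then some subspace of a real $L_p$-space of finite dimension $d\geq2$ is not of Beckman--Quarles type.
\end{itemize}
\end{theorem}

\begin{theorem}\label{BM_thm}
\leavevmode
\begin{itemize}
\item[(i)] Every $d$-dimensional space whose Banach--Mazur distance from $\ell_2^d$ is less than $\sqrt{1+2/d}$ is of Beckman--Quarles type.
\item[(ii)] For infinitely many $d$ there is a smooth, strictly convex space whose Banach--Mazur distance from $\ell_2^d$ is less than $1+1/\sqrt d$, and which is not of Beckman--Quarles type.
\end{itemize}
\end{theorem}

The constant in Theorem \ref{BM_thm}(i) is optimal for $d=2$, since $\ell_\infty^2$ is at distance $\sqrt2$ from $\ell_2^2$. Theorem \ref{main_thm} is proved in Section \ref{proof_sec}, the affirmative parts of Theorems \ref{Lp_thm} and \ref{BM_thm} in Section \ref{adm_sec}, and their negative parts in Section \ref{counter_sec}.

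\section{Proof of the main result}\label{proof_sec}

We will use the following result of Qi, Liu and Li. It is the implication (iii)$\Longrightarrow$(i) of \cite[Theorem 3.1]{QLL}, together with the last assertion of that theorem.

\begin{theoremA}
Let $\|\cdot\|$ be a norm on $\R^d$, $d\geq2$. Suppose that some transformation of $\R^d$ preserves the unit distance but is not an affine isometry. Then there are a transformation $g\colon\R^d\to\R^d$ which preserves the unit distance and a non-zero linear functional $\psi$ such that $g(0)=0$ and $\psi(g(x))\leq0$ for all $x$.
\end{theoremA}

Our first lemma deduces from this that two points at a controlled distance can be identified. The use of idempotents in this problem is also taken from \cite{QLL}.

\begin{lem}\label{fold_lem}
Under the assumption of Theorem A there are a transformation $\tau\colon\R^d\to\R^d$ which preserves the unit distance and two points $a,b$ such that
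\[
\tau(a)=\tau(b)\quad\text{and}\quad 1\leq\|a-b\|\leq2.
\]
\end{lem}

\begin{proof}
Let $\psi$ be as in Theorem A, normalized to have norm 1. Let $\mathcal M$ be the non-empty set of all unit distance preserving transformations $g$ with $g(0)=0$ and $\psi\circ g\leq0$. Since the unit sphere is connected, a vector of norm at most $k$, where $k\geq2$ is an integer, is a sum of $k$ unit vectors. Hence $\|g(x)\|\leq\|x\|+2$ for $g\in\mathcal M$, and by Tychonoff's theorem $\mathcal M$ is compact in the topology of pointwise convergence. It is closed under composition, and $h\mapsto h\circ g$ is continuous for each fixed $g$. Every non-empty compact Hausdorff semigroup with this continuity property contains an idempotent \cite{El}. Let $\tau\in\mathcal M$ satisfy $\tau\circ\tau=\tau$.

Choose $a$ with $\|a\|=\psi(a)=1$, and put $b=\tau(a)$. Then $\tau(b)=\tau(a)$. Since $\tau(0)=0$, we have $\|b\|=1$, and therefore $1\leq\psi(a-b)\leq\|a-b\|\leq2$.
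\end{proof}

Next we construct two equilateral simplices with a common facet, such that one apex is the origin and the other lies on a prescribed unit sphere. In the plane this is one half of the Moser spindle, closed up by an extra edge. For earlier topological constructions of equilateral simplices see \cite{Br,Dek}, and in dimension three \cite{QLL}.

We need two standard properties of the Brouwer degree (see \cite[Chapter 1]{Dei}). First, let $\Omega\subseteq[0,1]\times\R^n$ be relatively open, with slices $\Omega_t$, and let $F\colon\Omega\to\R^n$ be continuous with compact zero set. Then $\deg(F(t,\cdot),\Omega_t,0)$ does not depend on $t$. Second, a continuous injective map from an open subset of $\R^n$ to $\R^n$ which has a zero has degree $\pm1$.

\begin{lem}\label{spindle_lem}
Let $\|\cdot\|$ be admissible and let $1\leq\|w\|\leq2$. Then there are points $z,x_1,\dots,x_d\in\R^d$ such that
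\begin{equation}\label{spindle_eq}
\|x_i\|=\|x_i-z\|=\|x_i-x_j\|=\|z-w\|=1\qquad(1\leq i,j\leq d,\ i\neq j).
\end{equation}
\end{lem}

\begin{proof}
By compactness, the set of those $w$ for which \eqref{spindle_eq} has a solution is closed. So we may assume that $\lambda:=\|w\|$ satisfies $1<\lambda<2$. Let $N_t$ be as in Definition 1, with $N_0=|\cdot|$. Choose an orthonormal basis $e_1,\dots,e_d$ with $e_1=w/|w|$, and put $w_t=\lambda e_1/N_t(e_1)$. Then $N_t(w_t)=\lambda$ and $w_1=w$. Let $R_s$ be the rotation by the angle $s$ in the plane of $e_1,e_2$, which fixes the other basis vectors.

Let $L$ be the linear space of all tuples $c=(z,x_1,\dots,x_d)$ with
\[
z\in\R e_1,\qquad x_j-x_1\in\lin(e_1,\dots,e_j)\quad(2\leq j\leq d).
\]
Its dimension is $n=1+d+(2+\dots+d)=2d+\binom d2$. Let $U$ be the open subset of $L$ on which
\begin{itemize}
\item[(a)] $\ip{z}{e_1}>0$ and $\ip{x_j-x_1}{e_j}>0$ for $2\leq j\leq d$,
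\item[(b)] the hyperplane through $x_1,\dots,x_d$ strictly separates $0$ from $z$.
\end{itemize}
We define
\[
\Omega=\{(t,c,s)\in[0,1]\times U\times(0,\pi)\colon N_t(R_sz)>1\},
\]
and we let $F\colon\Omega\to\R^{n+1}$ be the map with coordinates
\[
\begin{gathered}
N_t(R_sx_i)-1,\qquad N_t(R_s(x_i-z))-1\qquad(1\leq i\leq d),\\
N_t(R_s(x_i-x_j))-1\quad(1\leq i<j\leq d),\qquad N_t(R_sz-w_t)-1.
\end{gathered}
\]

We claim that the zero set of $F$ is compact. It is bounded, because the norms $N_t$ are uniformly equivalent. Let $(t,c,s)$ be a limit of zeros. We have to show that it belongs to $\Omega$. The sets $\{0,x_1,\dots,x_d\}$ and $\{z,x_1,\dots,x_d\}$ are unit equilateral sets of $d+1$ points for the AIE-norm $N_t\circ R_s$. Hence $x_1,\dots,x_d$ span a hyperplane which contains neither $0$ nor $z$, and (b) passes to the limit. In particular $z\neq0$, and $e_1$ is not parallel to this hyperplane. Thus
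\[
\prod_{j=2}^d\ip{x_j-x_1}{e_j}=\det(e_1,x_2-x_1,\dots,x_d-x_1)\neq0,
\]
so (a) passes to the limit as well. We have $N_t(R_sz)\geq1$, and equality would give an equilateral set of $d+2$ points. Together with the triangle inequality this yields $1<N_t(R_sz)\leq2$. Finally, $s=0$ would give
\[
N_t(R_sz-w_t)=|N_t(z)-\lambda|<1,
\]
and $s=\pi$ would give $N_t(R_sz-w_t)=N_t(z)+\lambda>1$. Both are impossible, and the claim follows.

Now let $t=0$. The first $n$ coordinates of $F$ do not depend on $s$. They give the Euclidean edge lengths of two simplices which lie on opposite sides of a common facet, so they determine $c$ up to an orthogonal transformation. By (a), the Gram--Schmidt process turns $z,x_2-x_1,\dots,x_d-x_1$ into $e_1,\dots,e_d$. Therefore they determine $c$ itself. For fixed $c$, the last coordinate is strictly increasing in $s\in(0,\pi)$. Hence $F(0,\cdot)$ is injective.

It also has a zero. Indeed, two regular unit simplices with a common facet can be moved into a position $c\in U$, and then $|z|=\sqrt{2+2/d}\in(1,2)$. The quantity $|R_sz-w_0|$ is less than 1 at $s=0$ and greater than 1 at $s=\pi$, so it equals 1 in between.

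Consequently the degree is $\pm1$ at $t=0$, and hence at $t=1$. So $F(1,\cdot)$ has a zero $(c,s)$, and the points $R_sz,R_sx_1,\dots,R_sx_d$ satisfy \eqref{spindle_eq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_thm}]
Suppose that $\phi$ is not an affine isometry. Take $\tau,a,b$ from Lemma \ref{fold_lem}, and apply Lemma \ref{spindle_lem} to $w=b-a$. We consider the $d+2$ points
\[
\tau(a),\quad\tau(a+x_1),\ \dots,\ \tau(a+x_d),\quad\tau(a+z).
\]
By \eqref{spindle_eq}, any two of them are at distance 1, except possibly the first and the last. But $\tau(a)=\tau(b)$ and $\|(a+z)-b\|=1$, so these two are at distance 1 as well. Thus $\R^d$ contains an equilateral set of $d+2$ points, which is impossible for an AIE-norm.
\end{proof}

\section{Examples of admissible norms}\label{adm_sec}

The affine independence statements needed here rest on known arguments. In (ii) below we use the conditional positive definiteness of $|s|^p$ (see \cite{Mi}). The resulting bound $d+1$ for equilateral sets of $\ell_p^d$ was obtained in \cite{Sw} for $p=4$ and in \cite{GXZ} for $2\leq p\leq4$. In (iii) we follow B\'ar\'any's proof \cite{Ba} of a theorem of Sch\"utte \cite{Sc}.

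\begin{lem}\label{adm_lem}
A norm $\|\cdot\|$ on $\R^d$ is admissible in each of the following cases:
\begin{itemize}
\item[(i)] $d=2$ and the unit ball is not a parallelogram,
\item[(ii)] the space is isometric to a subspace of an $L_p$-space, where $2\leq p\leq4$,
\item[(iii)] $|x|\leq\|x\|\leq D|x|$ for all $x$, where $D^2<1+2/d$.
\end{itemize}
Moreover, the admissible norms form an open set with respect to uniform convergence on the Euclidean unit sphere.
\end{lem}

\begin{proof}
(i): Three collinear points are never equilateral, and by \cite{Pe} a plane contains four equilateral points only if its unit ball is a parallelogram. The norms $(1-t)|\cdot|+t\|\cdot\|$ are strictly convex for $t<1$. Hence they are AIE-norms for all $t\in[0,1]$.

(ii): Let $\lambda_j,s_j$ be finitely many real numbers with $\sum\lambda_j=\sum\lambda_js_j=0$. For $2<p<4$ a change of variables shows that
\[
|s|^p=c_p\int_0^\infty\Big(\cos(su)-1+\frac{s^2u^2}2\Big)\frac{du}{u^{p+1}}
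\]
with a constant $c_p>0$. Since $\sum_{j,k}\lambda_j\lambda_k=\sum_{j,k}\lambda_j\lambda_k(s_j-s_k)^2=0$, we obtain
\[
\sum_{j,k}\lambda_j\lambda_k|s_j-s_k|^p=c_p\int_0^\infty\Big|\sum_j\lambda_je^{is_ju}\Big|^2\frac{du}{u^{p+1}}\geq0.
\]
By continuity, the left-hand side is non-negative also for $p=2$ and $p=4$. Integrating, we see that $\sum_{j,k}\lambda_j\lambda_k\|x_j-x_k\|^p\geq0$ whenever $x_j\in L_p$, $\sum\lambda_j=0$ and $\sum\lambda_jx_j=0$. For a unit equilateral set this sum equals $-\sum\lambda_j^2$, so every $\lambda_j$ vanishes. Thus all finite dimensional subspaces of $L_p$-spaces carry AIE-norms.

Now $|x|^p$ is a constant multiple of the average of $|\ip{\theta}{x}|^p$ over the Euclidean unit sphere. Therefore each of the norms $N_t=((1-t)|\cdot|^p+t\|\cdot\|^p)^{1/p}$ is again the norm of a subspace of an $L_p$-space.

(iii): The norms $(1-t)|\cdot|+t\|\cdot\|$ satisfy the same inequalities, so it is enough to show that $\|\cdot\|$ is an AIE-norm. An affinely dependent unit equilateral set contains two disjoint subsets $\{x_1,\dots,x_k\}$ and $\{y_1,\dots,y_l\}$ with $k+l\leq d+2$ and with equal convex combinations $\sum\alpha_ix_i=\sum\beta_jy_j$. Expanding the squares gives
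\[
2\sum_{i,j}\alpha_i\beta_j|x_i-y_j|^2=\sum_{i,i'}\alpha_i\alpha_{i'}|x_i-x_{i'}|^2+\sum_{j,j'}\beta_j\beta_{j'}|y_j-y_{j'}|^2.
\]
The Euclidean distances between distinct points of the set lie in $[1/D,1]$. Hence
\[
\frac2{D^2}\leq\Big(1-\sum\alpha_i^2\Big)+\Big(1-\sum\beta_j^2\Big)\leq2-\frac1k-\frac1l\leq\frac{2d}{d+2},
\]
contrary to the assumption on $D$.

Finally, a norm which is not an AIE-norm has an affinely dependent unit equilateral set which contains the origin and has at most $d+2$ points. By compactness this property passes to limits of norms. So every AIE-norm has a convex neighbourhood consisting of AIE-norms, which proves the last assertion.
\end{proof}

Theorem \ref{Lp_thm}(i) and Theorem \ref{BM_thm}(i) follow immediately from Lemma \ref{adm_lem} and Theorem \ref{main_thm}. The openness also shows that, for each fixed $d$, the space $\ell_p^d$ is of Beckman--Quarles type for all $p$ in an open interval containing $[2,4]$.

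\section{Counterexamples}\label{counter_sec}

Suppose that a space has a unit equilateral set of $2d$ points, and that it can be coloured with $2d$ colours so that points at distance 1 get different colours. Sending each colour class to its own point of the equilateral set gives a unit distance preserving transformation with finite range. This mechanism was used in \cite{QLL}. The colouring comes from the theorem of \cite{ABD} that $2d$ colours suffice for a typical norm on $\R^d$. We need it within a restricted class of norms, so we prove the two necessary lemmas. The new ingredient of this section is the equilateral set constructed afterwards.

The first lemma is a lonely runner type statement of the kind established in \cite{ABD}, and we claim no novelty for it. The choice of weights in its proof goes back to \cite{Bar,Fo}.

\begin{lem}\label{runner_lem}
Let $u_1,\dots,u_N\in\Z^k$ span $\R^k$, and suppose that $|J|\leq d\cdot\dim\lin\{u_j\colon j\in J\}$ for every $J\subseteq\{1,\dots,N\}$. Then $\Z^k$ can be coloured with $2d$ colours so that $v$ and $v+u_j$ have different colours for all $v$ and $j$.
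\end{lem}

\begin{proof}
Fix $0<\alpha<1/d$. For $t\in[0,\infty)^N$ put
\[
M(t)=\sum_je^{t_j}u_ju_j^T,\qquad\Phi(t)=\log\det M(t)-\alpha\sum_jt_j.
\]
Select a basis $\{u_j\colon j\in J\}$ greedily, in order of decreasing $t_j$. By our assumption, for every $s\geq0$ the set $J$ contains at least a $1/d$ fraction of the indices with $t_j>s$. Integrating over $s$ gives $\sum_{j\in J}t_j\geq\frac1d\sum_jt_j$. Since the vectors are integral, the Cauchy--Binet formula yields $\Phi(t)\geq(\frac1d-\alpha)\sum_jt_j$. Thus $\Phi$ attains its minimum at some $t$, where all its partial derivatives are non-negative. With $\omega_j=e^{t_j}$ this means that
\[
l_j:=\omega_ju_j^TM(t)^{-1}u_j\geq\alpha\qquad(1\leq j\leq N).
\]

Equip $\R^N$ with the inner product $\sum\omega_jy_jy_j'$. Let $L=\{(\ip{u_j}{x})_j\colon x\in\R^k\}$, and let $P$ be the orthogonal projection onto $L^\perp$. If $e_j$ is the $j$th coordinate vector, then $Pe_j$ has squared length $\omega_j(1-l_j)$. Choose a shortest vector of the form
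\[
y=\big(\ip{u_j}{x}-z_j-\tfrac12\big)_j,\qquad x\in\R^k,\ z\in\Z^N.
\]
It exists because $x$ matters only modulo $\Z^k$, and it is orthogonal to $L$. The vectors $y\pm Pe_j$ have the same form, so $\pm2\omega_jy_j+\omega_j(1-l_j)\geq0$. Hence $|y_j|\leq(1-\alpha)/2$, and each $\ip{u_j}{x}$ is at distance at least $\alpha/2$ from $\Z$.

Letting $\alpha\to1/d$ and using the compactness of $\R^k/\Z^k$, we find an $x$ for which these distances are at least $1/(2d)$. Now colour $v$ by $\lfloor2d\ip{v}{x}\rfloor$ modulo $2d$.
\end{proof}

Let $\sigma$ be the normalized surface measure on the Euclidean unit sphere $S^{d-1}$, and let $p>1$. For $\rho\in C(S^{d-1})$ we write
\[
k_x(\theta)=|\ip{\theta}{x}|^p,\qquad I_\rho(x)=\int k_x\rho\,d\sigma.
\]
The function $I_\rho(x)$ is linear in $\rho$ and continuously differentiable in $x$. If $\rho>0$, then $\|x\|_\rho=I_\rho(x)^{1/p}$ is the norm of a subspace of $L_p(\rho\,d\sigma)$, so it is smooth and strictly convex. The Baire category argument in the next lemma is adapted from \cite{ABS}. A perturbation which keeps prescribed unit vectors is also used in \cite{QLL}.

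\begin{lem}\label{generic_lem}
Suppose that $p>1$ is not an even integer, that $\rho_0>0$ is continuous, and that $\|\cdot\|_{\rho_0}$ has an equilateral set of $2d$ points. Then there are continuous functions $\rho>0$, arbitrarily close to $\rho_0$ in the uniform norm, such that $(\R^d,\|\cdot\|_\rho)$ is not of Beckman--Quarles type.
\end{lem}

\begin{proof}
If $u_1,\dots,u_N$ are non-zero and pairwise non-parallel, then the functions $k_{u_j}$ are linearly independent. Indeed, extend them homogeneously to $\R^d$. Near a point of $u_j^\perp$ which lies on none of the other hyperplanes $u_i^\perp$, the function $k_{u_j}$ is the only one which is not infinitely differentiable. Consequently $\rho\mapsto(I_\rho(u_j))_j$ maps $C(S^{d-1})$ onto $\R^N$.

Let $a_1,\dots,a_{2d}$ be a unit equilateral set for $\|\cdot\|_{\rho_0}$. We call the vectors $a_i-a_j$ $(i<j)$ edges. No two edges are parallel. Otherwise there would be unit vectors $u,v$ such that each of $v\pm u$ is zero or a unit vector, which is impossible in a strictly convex space. Move the points slightly so that $a_2-a_1,\dots,a_{2d}-a_1$ become linearly independent over $\Q$. The Gram matrix of the functions $k_{a_i-a_j}$ is invertible and depends continuously on the points. So by adding a small linear combination of these functions to $\rho_0$, we can give all edges length 1 again. Therefore the closed affine subspace
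\[
\mathcal A=\{\rho\in C(S^{d-1})\colon I_\rho(a_i-a_j)=1\text{ for all }i<j\}
\]
contains a positive function as close to $\rho_0$ as we wish. Let $V_0$ be the rational span of the edges.

Fix $k\geq0$ and $N=dk+1$, and fix $v_j\in V_0$ and $q_{jl}\in\Q$ for $1\leq j\leq N$, $1\leq l\leq k$. For $y=(y_1,\dots,y_k)\in(\R^d)^k$ put $u_j(y)=v_j+\sum_lq_{jl}y_l$. Let $Y$ be the open set of those $y$ for which the vectors $u_j(y)$ and the edges are all non-zero and pairwise non-parallel. We claim that
\begin{equation}\label{bad_eq}
\{\rho\in\mathcal A\colon\text{there is a }y\in Y\text{ with }I_\rho(u_j(y))=1\text{ for all }j\}
\end{equation}
is meagre in $\mathcal A$.

Given $y^0\in Y$, choose $g_1,\dots,g_N\in C(S^{d-1})$ such that each $I_{g_i}$ vanishes on the edges and $I_{g_i}(u_j(y^0))=\delta_{ij}$. The matrix $T(y)=(I_{g_i}(u_j(y)))_{j,i}$ is invertible on a compact neighbourhood $K\subseteq Y$ of $y^0$. Let $Z_K$ be the closed set obtained by replacing $Y$ with $K$ in \eqref{bad_eq}. For any $\rho\in\mathcal A$, the vectors $t\in\R^N$ with $\rho+\sum t_ig_i\in Z_K$ form the image of $K$ under the $C^1$ map
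\[
y\mapsto T(y)^{-1}\big(1-I_\rho(u_j(y))\big)_j.
\]
This image has measure zero, since $N>dk$. Hence $Z_K$ is nowhere dense. Countably many such sets $K$ cover $Y$, and the claim follows.

There are only countably many sets \eqref{bad_eq}. By Baire's theorem we can choose a positive $\rho\in\mathcal A$, close to $\rho_0$, which lies in none of them. Let $U$ be a finite set of pairwise non-parallel unit vectors of $\|\cdot\|_\rho$, and let $A$ be its rational span. Put $h=\dim_\Q(A\cap V_0)$ and $k=\dim_\Q A-h$. By the choice of $\rho$, at most $dk$ elements of $U$ are not parallel to edges. The remaining elements define a graph on $a_1,\dots,a_{2d}$. If its components have $n_1,n_2,\dots$ vertices, then the rational independence gives $\sum(n_i-1)\leq h$, so the graph has at most $\sum\binom{n_i}2\leq dh$ edges. Altogether,
\[
|U|\leq d\cdot\dim_\Q A.
\]

The same inequality holds for every subset of $U$, so Lemma \ref{runner_lem} applies to the free abelian group generated by $U$. It follows that every finite unit distance graph in $(\R^d,\|\cdot\|_\rho)$ can be properly coloured with $2d$ colours. By the de Bruijn--Erd\H{o}s compactness theorem, so can the whole space. The transformation which sends the $i$th colour class to $a_i$ preserves the unit distance, and it is not an isometry.
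\end{proof}

It remains to find suitable equilateral sets. Let $V=\F_2^{2n}$ with $n\geq2$, and put $r=2^n$, so that $|V|=r^2$. We consider
\[
Q(x)=x_1x_2+\dots+x_{2n-1}x_{2n},\qquad b(x)=(-1)^{Q(x)}.
\]
The functions $\chi_a(x)=b(x+a)b(x)b(a)$, $a\in V$, are the $r^2$ characters of $V$, and $\sum_xb(x)=r$. Define a symmetric operator on $\R^V$ by $(Cf)(x)=\sum_yb(x+y)f(y)$. Writing $\delta_x$ for the indicator function of $x$, we have
\begin{equation}\label{C_eq}
C\chi_a=r\,b(a)\chi_a,\qquad C\delta_x=b(\cdot+x),\qquad C^2=r^2I.
\end{equation}
Let $E$ be the eigenspace of $C$ for the eigenvalue $-r$, with the inner product inherited from $\R^V$. The orthogonal projection onto $E$ is $\frac12(I-C/r)$. Taking its trace we get
\[
d:=\dim E=\frac{r^2-r}2,\qquad\text{so}\quad|V|\geq2d.
\]
We identify $E$ with $\R^d$. Let $P_x$ be the projection of $\delta_x$ onto $E$. Then $\ip{\theta}{P_x}=\theta(x)$ for $\theta\in E$, and
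\begin{equation}\label{gram_eq}
\ip{P_x}{P_y}=\frac12\delta_x(y)-\frac{b(x+y)}{2r}.
\end{equation}

We say that a pair of distinct points $x,y\in V$ has type $Q(x+y)\in\{0,1\}$. By \eqref{gram_eq}, $|P_x-P_y|^2$ equals $1$ for type 0 and $1-2/r$ for type 1. Let $G$ be the group generated by the translations of $V$ and the linear isometries of $Q$. It acts orthogonally on $E$ and permutes the points $P_x$. By Witt's theorem, it is transitive on the pairs of each type. Hence for a $G$-invariant $\rho>0$ the distance $\|P_x-P_y\|_\rho$ depends only on the type, and we have just one equation to solve.

\begin{proof}[Proof of Theorem \ref{Lp_thm}(ii)]
For $p=1$ we can take $\ell_1^2$, which is isometric to $\ell_\infty^2$. Let $1<p<2$ and $\kappa=2^{p-1}$, so $\kappa<2$. For $\theta\in\R^V$ let $A_i(\theta)$ be the average of $|\theta(x)-\theta(y)|^p$ over the pairs of type $i$, and put
\[
\Sigma(\theta)=\sum_{x,y}|\theta(x)-\theta(y)|^p,\qquad\Delta(\theta)=\sum_{x,y}b(x+y)|\theta(x)-\theta(y)|^p.
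\]
Each point of $V$ has $n_0=(r^2+r)/2-1$ partners of type 0 and $n_1=(r^2-r)/2$ partners of type 1. Thus $A_0-A_1$ has the same sign as
\[
(\Sigma+\Delta)n_1-(\Sigma-\Delta)n_0=(r-1)\big((r+1)\Delta-\Sigma\big).
\]
We show that both signs occur on $E$ when $n$ is large.

If $Q(a)=1$, then $\chi_a\in E$ and $|\chi_a(x)-\chi_a(y)|^p=\kappa(1-\chi_a(x+y))$. By \eqref{C_eq} we get $\Sigma(\chi_a)=\kappa r^4$ and $\Delta(\chi_a)=2\kappa r^3$. Hence $A_0(\chi_a)>A_1(\chi_a)$.

Next, choose $c\neq0$ with $Q(c)=0$. Put $h=\frac12(1+\chi_c)$ and $f=bh=\frac12(b+b(\cdot+c))$, and consider
\[
\theta=-r(P_0+P_c)=f-\frac r2(\delta_0+\delta_c)\in E.
\]
The function $f$ takes the values $0,\pm1$, and $|f|=h$. Therefore
\[
|f(x)-f(y)|^p=h(x)+h(y)+(\kappa-2)h(x)h(y)-\kappa f(x)f(y).
\]
We have $\sum h=r^2/2$, $\sum f=r$ and $f(0)=f(c)=1$. Moreover, \eqref{C_eq} gives $Ch=rh$ and $Cf=\frac{r^2}2(\delta_0+\delta_c)$. It follows that
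\[
\Sigma(f)=\frac{\kappa+2}4r^4-\kappa r^2,\qquad\Delta(f)=\frac\kappa2r^3-\kappa r^2.
\]
The functions $\theta$ and $f$ differ only at $0$ and $c$, and $\theta(0)=\theta(c)$. If $x\in\{0,c\}$ and $y\notin\{0,c\}$, then $|\theta(x)-\theta(y)|^p=(r/2)^p+O(r^{p-1})$. Since $\sum_yb(x+y)=r$, we obtain
\[
\Sigma(\theta)=\Sigma(f)+O(r^{p+2}),\qquad\Delta(\theta)=\Delta(f)+O(r^{p+1}),
\]
where the implied constants depend only on $p$. Consequently
\[
(r+1)\Delta(\theta)-\Sigma(\theta)=\frac{\kappa-2}4r^4+O(r^{p+2}),
\]
which is negative for large $n$, because $p<2$. Fix such an $n$.

The function $A_0-A_1$ is continuous and $G$-invariant, and by homogeneity it takes both signs on the unit sphere of $E$. So there is a continuous $G$-invariant $\rho_0>0$ with $\int(A_0-A_1)\rho_0\,d\sigma=0$: add to the constant 1 a suitable non-negative multiple of the positive or of the negative part of $A_0-A_1$. For a pair of type $i$, averaging over $G$ gives
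\[
\|P_x-P_y\|_{\rho_0}^p=\int|\theta(x)-\theta(y)|^p\rho_0(\theta)\,d\sigma(\theta)=\int A_i\rho_0\,d\sigma.
\]
Hence the $r^2\geq2d$ points $P_x$ form an equilateral set, and Lemma \ref{generic_lem} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{BM_thm}(ii)]
Let $n\geq5$, so that $r\geq32$, and put $R=\sqrt{r/(r-2)}$. The differences $u=P_x-P_y$ of type 0 have $|u|=1$, and the differences $v$ of type 1 have $|v|=1/R$. Since $\sqrt d\leq r-2$, we can choose $R'$ with
\[
R<R'<1+1/\sqrt d<1.05.
\]
Two pairs of different types have at most one common point, so \eqref{gram_eq} gives $|\ip{Rv}{u}|\leq R(\frac12+\frac2r)<0.6$.

Let $\nu$ be the uniform probability measure on the Euclidean unit vectors $Rv$, where $v$ runs through the differences of type 1. It is $G$-invariant, and it has at most $r^4$ atoms. For $p>1$ and $t\geq0$ put
\[
N_t(x)^p=|x|^p+t\int|\ip{\theta}{x}|^p\,d\nu(\theta).
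\]
We have $N_0(u)>N_0(v)$. On the other hand, for $T=(R')^p$,
\[
N_T(u)^p\leq1+(0.6R')^p\leq2,\qquad N_T(v)^p\geq r^{-4}(R'/R)^p.
\]
Fix $p$, not an even integer, so large that $N_T(u)<N_T(v)$ and $2^{1/p}R'<1+1/\sqrt d$.

The inequality $N_T(u)<N_T(v)$ remains true if we replace $\nu$ by a sufficiently good weak approximation which is a $G$-invariant probability measure with continuous density. After this replacement each $N_t$ has the form $\|\cdot\|_\rho$ with a continuous $G$-invariant $\rho>0$. For some $t\in(0,T)$ we have $N_t(u)=N_t(v)$, and then the points $P_x$ are equilateral. Furthermore,
\[
|x|\leq N_t(x)\leq(1+T)^{1/p}|x|\leq2^{1/p}R'|x|.
\]
Thus the Banach--Mazur distance of $(\R^d,N_t)$ from $\ell_2^d$ is less than $1+1/\sqrt d$. This remains true after the small perturbation provided by Lemma \ref{generic_lem}.
\end{proof}

Our results do not give a complete solution of the Aleksandrov problem. We do not know whether every AIE-norm is admissible. The proof of Theorem \ref{BM_thm}(ii) shows that Theorem \ref{Lp_thm}(i) fails for all sufficiently large $p$ which are not even integers, but we do not know whether $4$ is the right upper endpoint. We also do not know whether $\ell_p^d$ itself can be a counterexample for some $1<p<\infty$. In Theorem \ref{BM_thm} a gap remains between the orders $1/d$ and $1/\sqrt d$. Finally, is every strictly convex $d$-dimensional space without $2d$ equilateral points of Beckman--Quarles type? By \cite{QLL}, the number $2d$ would be optimal for $d\geq4$. The first open case is that of three-dimensional spaces which contain five equilateral points.

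\end{document}
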